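\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\vtens}{\mathbin{\bar{\otimes}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\title[Amenability and dimension flatness]{Amenability and dimension flatness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Amenability, $L^2$-Betti numbers, basic construction}
\subjclass[2020]{46L10, 43A07, 18G15}

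\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alekseev and Kyed that a $*$-subalgebra of a finite von Neumann algebra which has the strong F{\o}lner property, relative to an arbitrary coefficient algebra, defines a dimension flat inclusion. The proof consists in truncating a cycle by a F{\o}lner projection in the Jones basic construction. As applications, we recover their results on relative amenability and on the vanishing of Connes-Shlyakhtenko $L^2$-Betti numbers.
\end{abstract}

\maketitle

\section{Introduction}

The link between amenability and $L^2$-Betti numbers goes back to Cheeger and Gromov \cite{CG}, who showed that these numbers are all zero for an infinite amenable group. L\"uck \cite[Theorem 5.1]{Luck98} traced this to a property of the group ring: measured by the von Neumann dimension, the group von Neumann algebra of an amenable group looks like a flat module over it. The same was shown for quantum groups by Kyed \cite[Theorem 6.1]{Kyed}. Alekseev and Kyed \cite{AK} then found a F{\o}lner condition which makes sense for any $*$-algebra $\A$ lying between two finite von Neumann algebras $N\subseteq M$, and which covers both cases. The purpose of this note is to give a simpler proof of their main result \cite[Theorem 4.4 and Corollary 6.5]{AK}:

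\begin{thm*}[see Theorem \ref{flat} \& Corollary \ref{betti}]
Let $\A$ have the strong F{\o}lner property relative to $N$. Then
\[
\dim_M\Tor_p^{\A}(M,X)=0
\]
for all left $\A$-modules $X$ and all $p\geqslant 1$. If $N=\CC$, then also the Connes-Shlyakhtenko $L^2$-Betti numbers $\beta_p^{(2)}(\A,\tau)$ are zero for $p\geqslant1$.
\end{thm*}

The proof in \cite{AK} develops a relative dimension function for $N$-modules. It uses this to approximate the dimension of a kernel along F{\o}lner sequences, following Elek \cite{Elek} (compare \cite{Pape,KT}), and deduces that algebraic kernels are dense in $L^2$-kernels. It then returns to $\Tor$ through dimension shifting, two direct limit arguments, and a comparison of algebraic modules with their Hilbert space completions.

We need none of these steps. Let $f$ be the projection onto a F{\o}lner module, viewed in the basic construction of $N\subseteq M$. Then $f$ carries $M$ into $\A$, and its commutators with given elements of $\A$ have small rank. Away from a projection of small trace, $f$ therefore turns a solution in $M$ of a linear system over $\A$ into a solution in $\A$. It follows that no non-zero solution in $M$ is orthogonal to all solutions in $\A$. Since a linear functional on a finite piece of $\Tor_p$ is just such a solution, the theorem follows for all $p$ and $X$ at once.

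The idea of truncating a cycle to a F{\o}lner set is due to Cheeger and Gromov \cite[Lemma 3.1]{CG}. It underlies the proofs of L\"uck and Kyed cited above, which are the arguments closest to ours. Those proofs rely on supports and boundaries with respect to a distinguished basis of $\A$, and no such basis is available here. A commutator form of the truncation estimate appears for groups in work of Tucker-Drob \cite[Section 4.2]{TD}, and the basic construction is used in \cite[Section 5]{AK} to study injectivity. What we add is Lemma \ref{module}, which makes truncation work over any $N$, and the direct passage from Proposition \ref{key} to $\Tor$.

\medskip
\noindent\emph{Structure:} The second section lists the standard facts that we use. In the third we recall the F{\o}lner property and express it in terms of projections, and in the fourth we prove dimension flatness. The last two sections contain the applications to relative amenability and to $L^2$-Betti numbers.

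\medskip
\noindent\emph{Assumptions:} We fix a von Neumann algebra $M$ with a faithful normal tracial state $\tau$, a unital von Neumann subalgebra $N$, and a $*$-algebra $\A$ with $N\subseteq\A\subseteq M$. The $\tau$-preserving conditional expectation onto $N$ is denoted $E$. We let $M$ act on $H=L^2(M,\tau)$ from the left and write $\hat x\in H$ for the vector given by $x\in M$. Inner products are linear in the second variable, and $\odot$ is the algebraic tensor product. Weak density of $\A$ in $M$, a standing assumption in \cite{AK}, is needed only in Section \ref{amenability}.

\section{Dimension and rank}

\subsection{The dimension of a module}
A finitely generated projective module over $M$ is isomorphic to the image of an idempotent matrix $(p_{ij})$, and its dimension is $\sum_i\tau(p_{ii})$. L\"uck extended this to all modules by taking the supremum over the finitely generated projective submodules. The same applies to $N$. Besides the definition we use only the following general fact (\cite[Theorem 0.6]{Luck98}, \cite[Theorem 6.7]{Luck02}):
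\begin{equation}\label{dual}
\text{if $Y$ is finitely generated and $\Hom_M(Y,M)=0$, then $\dim_MY=0$.}
\end{equation}

\subsection{The rank of an operator}
Let $Q\supseteq M$ be the basic construction, that is, the commutant of the right action of $N$ on $H$. It contains the projection $e\colon\hat x\mapsto\widehat{E(x)}$ and satisfies $eQe=Ne$. It also carries a faithful normal semifinite trace $\Psi$ with $\Psi(xey)=\tau(xy)$ for $x,y\in M$; see \cite[Chapter 4]{SS}.

For $b\in Q$ let $s(b)\in Q$ be the projection onto $(\ker b)^\perp$, and put $\rk(b)=\Psi(s(b))$. We have the usual rules
\[
\rk(b^*)=\rk(b),\qquad \rk(bc)\leqslant\rk(b),\qquad \rk(b+c)\leqslant\rk(b)+\rk(c).
\]
The first comes from the polar decomposition and the second from $s(c^*b^*)\leqslant s(b^*)$. The third comes from $s(b+c)\leqslant s(b)\vee s(c)$ and the inequality $\Psi(p\vee q)\leqslant\Psi(p)+\Psi(q)$ for projections.

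\section{The F{\o}lner property}

Let us call a right $N$-submodule $\F\subseteq\A$ \emph{admissible} if it is non-zero, finitely generated, projective, and complete for the $N$-valued inner product $E(x^*y)$. Like any finitely generated Hilbert $C^*$-module over $N$, it then has a \emph{basis} \cite[Lemma 1.7]{KW}: there are $u_1,\dots,u_n\in\F$ with $x=\sum_iu_iE(u_i^*x)$ for all $x\in\F$. The state associated with $\F$ is
\[
\varphi_\F(b)=\frac{1}{\dim_N\F}\sum_{i=1}^n\ip{\hat u_i,b\hat u_i},\qquad b\in Q.
\]

\begin{Def}[{\cite[Definition 3.1]{AK}}]\label{folner}
The algebra $\A$ has the \emph{strong F{\o}lner property relative to $N$} if, given a finite set $\Sigma\subseteq\A$ and $\eps>0$, some admissible $\F$ satisfies $\|\varphi_\F|_M-\tau\|<\eps$ and
\[
\dim_N\{x\in\F\mid ax\in\F\}>(1-\eps)\dim_N\F\qquad\text{for all }a\in\Sigma.
\]
\end{Def}

\begin{Lemma}\label{module}
Let $\F$ be admissible and let $f\in Q$ be the projection onto its closure in $H$. For all $b\in Q$, $m\in M$ and $a\in\A$ the following hold.
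\begin{itemize}
\item[(i)] $fb\hat m\in\hat\F$.
\item[(ii)] $\Psi(f)=\dim_N\F$ and $\Psi(fbf)=\Psi(f)\varphi_\F(b)$.
\item[(iii)] $\rk((1-f)af)\leqslant\dim_N\F-\dim_N\{x\in\F\mid ax\in\F\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
The self-adjoint operator $\sum_iu_ieu_i^*$ maps $\hat M$ into $\hat\F$ and fixes $\hat\F$ pointwise, so it equals $f$. If $c\in Q$, then $ece=ve$ for some $v\in N$, whence
\[
ec\hat1=\hat v\in\hat N\qquad\text{and}\qquad\Psi(ece)=\tau(v)=\ip{\hat1,c\hat1}.
\]
The first formula, with $c=u_i^*bm$, gives (i). The second, with $c=u_i^*bu_i$, gives
\begin{equation}\label{trace}
\Psi(fbf)=\sum_i\Psi(eu_i^*bu_ie)=\sum_i\ip{\hat u_i,b\hat u_i}.
\end{equation}

Let $g\leqslant f$ be a projection in $Q$. By (i), it restricts to an $N$-linear idempotent on $\F$. The map $x\mapsto(E(u_i^*x))_i$ identifies $g\F$ with the image of the idempotent matrix $\big(E(u_i^*g(u_j))\big)_{ij}$, so $\dim_Ng\F=\Psi(g)$ by \eqref{trace}. Taking $g=f$ proves (ii). For (iii), take $g=f-s((1-f)af)$ and note that $g\F$ contains every $x\in\F$ with $ax\in\F$.
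\end{proof}

Suppose now that $\A$ has the strong F{\o}lner property. Since
\[
[a,f]=(1-f)af-\big((1-f)a^*f\big)^*,
\]
we may apply Definition \ref{folner} to $\Sigma\cup\Sigma^*$ and $\eps/2$ and conclude from Lemma \ref{module} that there is an admissible $\F$ with
\begin{equation}\label{comm}
\rk[a,f]\leqslant\eps\Psi(f)\quad\text{for all }a\in\Sigma,\qquad\|\varphi_\F|_M-\tau\|\leqslant\eps.
\end{equation}

\section{Dimension flatness}

In this section $\A$ has the strong F{\o}lner property relative to $N$. The theorem rests on the following statement about linear systems.

\begin{Prop}\label{key}
Let $T$ be an $l\times k$ matrix over $\A$ and let $y\in M^k$ be a column with $Ty=0$. If $y^*x=0$ for every column $x\in\A^k$ with $Tx=0$, then $y=0$.
\end{Prop}

\begin{proof}
Scale $y$ so that $\sum_jy_j^*y_j\leqslant1$. Given $\eps>0$, choose $\F$ as in \eqref{comm} for the entries of $T$, and put
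\[
h=\sum_jy_j^*fy_j,\qquad r=\bigvee_{i,j}s\big([T_{ij},f]\,y_j\big).
\]
Then $0\leqslant h\leqslant1$ and $\Psi(r)\leqslant kl\eps\Psi(f)$.

Let $m\in M$ and $\xi=(1-r)\hat m$. By Lemma \ref{module}(i) there are $x_1,\dots,x_k\in\A$ with $\hat x_j=fy_j\xi$. All the operators $[T_{ij},f]\,y_j$ annihilate $\xi$, so
\[
\sum_jT_{ij}\hat x_j=\sum_jT_{ij}fy_j\xi=f\sum_jT_{ij}y_j\xi=0\qquad\text{for each }i.
\]
Thus $Tx=0$, and the hypothesis gives $h\xi=\sum_jy_j^*\hat x_j=0$. As $\hat M$ is dense in $H$, this shows that $h(1-r)=0$, and therefore $h=rhr\leqslant r$. By Lemma \ref{module}(ii) and the trace property,
\[
\varphi_\F\Big(\sum_jy_jy_j^*\Big)=\frac{\Psi(h)}{\Psi(f)}\leqslant\frac{\Psi(r)}{\Psi(f)}\leqslant kl\eps.
\]
Hence $\tau(\sum_jy_jy_j^*)\leqslant kl\eps+k\eps$ for every $\eps>0$, and so $y=0$.
\end{proof}

\begin{Thm}[Dimension flatness]\label{flat}
For every left $\A$-module $X$ and every $p\geqslant1$ we have $\dim_M\Tor_p^\A(M,X)=0$.
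\end{Thm}

\begin{proof}
Compute $\Tor$ from a free resolution $C_\bullet$ of $X$. Any finitely many classes in $\Tor_p^\A(M,X)$ are represented by cycles in $M\odot_\A C_p$ involving finitely many basis vectors of $C_p$, say $k$ of them. On the span of these vectors the differential is $w\mapsto wD$, where $w$ is a row and $D$ is a finite matrix over $\A$. The cycles in this span form the module
\[
\{w\in M^k\mid wD=0\}=M^kz,
\]
where $z$ is the projection onto the kernel of $D^*$ in $H^k$, a $k\times k$ matrix over $M$. Let $Y$ be the image of $M^kz$ in $\Tor_p^\A(M,X)$. Then $Y$ is finitely generated, and every finitely generated submodule of $\Tor_p^\A(M,X)$ lies in such a $Y$. By \eqref{dual} and the definition of $\dim_M$, it is enough to show that every $M$-linear map $\lambda\colon Y\to M$ is zero.

The $M$-linear map $w\mapsto\lambda([wz])$ on $M^k$ has the form $w\mapsto wy$ for a column $y\in M^k$. Since $z^2=z$, we have $zy=y$, that is, $D^*y=0$. If $x\in\A^k$ is a column with $D^*x=0$, then the row $x^*$ is a cycle in $C_p$. It is a boundary because $p\geqslant1$, so $x^*y=\lambda([x^*])=0$, or equivalently $y^*x=0$. Proposition \ref{key}, applied to $T=D^*$, gives $y=0$. Thus $\lambda=0$.
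\end{proof}

\begin{Rem}
The states $\varphi_\F$ were compared with $\tau$ only at the element $\sum_jy_jy_j^*$, which does not depend on $\F$. The proof therefore also covers the variant in \cite[Remark 4.5]{AK}, where they converge to $\tau$ only pointwise on $M$.
\end{Rem}

\section{Relative amenability}\label{amenability}

The estimate \eqref{comm} also gives \cite[Theorem 5.1]{AK}, by the hypertrace argument of Connes \cite{Connes}. One calls $M$ \emph{amenable relative to $N$} if $\tau$ extends to a state $\varphi$ on $Q$ with $\varphi(xb)=\varphi(bx)$ for all $x\in M$ and $b\in Q$. An equivalent condition is that there is a conditional expectation from $Q$ onto $M$ \cite[Theorem 2.1]{OP}.

\begin{Thm}
If $\A$ is weakly dense in $M$ and has the strong F{\o}lner property relative to $N$, then $M$ is amenable relative to $N$. If moreover $N$ is injective, then so is $M$.
\end{Thm}

\begin{proof}
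For $b,c\in Q$ with $\rk(c)<\infty$ we have
\[
|\Psi(cb)|=|\Psi(s(c)\,bc\,s(c))|\leqslant\|b\|\|c\|\rk(c).
\]
So if $\F$ is as in \eqref{comm} and $a\in\Sigma$, then
\[
|\varphi_\F(ab-ba)|=\frac{|\Psi([a,f]b)|}{\Psi(f)}\leqslant2\eps\|a\|\|b\|.
\]
Let $\varphi$ be a weak$^*$ cluster point of these states as $\Sigma$ increases and $\eps\to0$. It extends $\tau$ and satisfies $\varphi(ab)=\varphi(ba)$ for $a\in\A$ and $b\in Q$. By the Cauchy-Schwarz inequality, $|\varphi(xb)|$ and $|\varphi(bx)|$ are at most $\|x\|_2\|b\|$ for $x\in M$, so the identity passes from $\A$ to $M$ by density. Finally, if $N$ is injective, then so is the commutant $Q$ of its right action, and hence so is $M$.
\end{proof}

\section{Application to $L^2$-Betti numbers}

The $L^2$-Betti numbers of Connes and Shlyakhtenko \cite{CS} are
\[
\beta_p^{(2)}(\A,\tau)=\dim_{M\vtens M^\op}\Tor_p^{\A\odot\A^\op}(M\vtens M^\op,\A).
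\]
To see that they vanish we tensor F{\o}lner spaces, as in \cite[Proposition 6.4]{AK}.

\begin{Cor}\label{betti}
If $\A$ has the strong F{\o}lner property relative to $\CC$, then $\beta_p^{(2)}(\A,\tau)=0$ for all $p\geqslant1$.
\end{Cor}

\begin{proof}
By Theorem \ref{flat}, it suffices to show that $\A\odot\A^\op\subseteq M\vtens M^\op$ has the strong F{\o}lner property relative to $\CC$. The map $x\mapsto\bar x=(x^*)^\op$ is a conjugate linear $*$-isomorphism $M\to M^\op$. A given finite subset of $\A\odot\A^\op$ lies in the span of $\{a\otimes\bar b\mid a,b\in\Sigma\}$ for some finite non-empty $\Sigma\subseteq\A$. Let $0<\eps<1/|\Sigma|$, choose $\F$ as in Definition \ref{folner}, and put $\mathcal S=\{x\in\F\mid\Sigma x\subseteq\F\}$. The given elements map $\mathcal S\odot\bar{\mathcal S}$ into $\mathcal G=\F\odot\bar\F$, and
\[
\dim_\CC(\mathcal S\odot\bar{\mathcal S})\geqslant(1-|\Sigma|\eps)^2\dim_\CC\mathcal G.
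\]
Computing in an orthonormal basis of $\F$, we find $\varphi_{\bar\F}(\bar x)=\overline{\varphi_\F(x)}$ for $x\in M$, and $\varphi_{\mathcal G}=\varphi_\F\otimes\varphi_{\bar\F}$ on $M\vtens M^\op$. Hence $\varphi_{\mathcal G}$ is within $2\eps$ of $\tau\otimes\tau^\op$ in norm. Since $\eps$ can be taken arbitrarily small, the proof is complete.
\end{proof}

\end{document}
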